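\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ex}{\mathrm e}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An elementary proof of the Zhou--Long stability diagram\\ for elliptic Euler solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Long determined the Maslov-type indices, degeneracy curves and monodromy normal forms of the elliptic Euler solutions of the planar three-body problem, for all masses and eccentricities. We give a short proof of their three main theorems. The central step is a monotonicity property of the Fourier recurrence for periodic solutions. Together with Parseval's identity, it shows that the multiplier $1$ can occur only with algebraic and geometric multiplicity two. The whole diagram then follows from the circular case by continuity. The proof needs no splitting numbers, index parity, Hill determinants or complex time.
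\end{abstract}

\section{The theorem}

For a mass parameter $\beta\ge0$ and an eccentricity $0\le e<1$, put
\[
\rho=1+e\cos t,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
K=\begin{pmatrix}2\beta+3&0\\0&-\beta\end{pmatrix},\qquad
\nabla=\frac{d}{dt}+J .
\]
The essential part of the variational equation of an elliptic Euler solution is
\begin{equation}\label{eq}
z''+2Jz'=\rho^{-1}Kz,\qquad z=(x,y).
\end{equation}
This reduction is known \cite{MS,MSS}, and the appendix gives a short derivation. The path $\gamma_{\beta,e}$ of \cite{ZL} is the fundamental matrix of \eqref{eq} in the coordinates $(\nabla z,z)$. We identify solutions with their initial data. The monodromy $M=\gamma_{\beta,e}(2\pi)$ is then the shift $z\mapsto z(\cdot+2\pi)$. It preserves the symplectic form
\[
\Omega(z,w)=\nabla z\cdot w-z\cdot\nabla w,
\]
which is independent of $t$. For $|\omega|=1$, let $i_\omega$ be the Maslov-type $\omega$-index of $\gamma_{\beta,e}$, and let $\nu_\omega=\dim_\C\ker(M-\omega I)$.

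Write $\sim$ for real symplectic conjugacy and $\diamond$ for the symplectic direct sum. Put
\[
R(\theta)=\ex^{\theta J},\quad
D(a)=\begin{pmatrix}a&0\\0&1/a\end{pmatrix},\quad
N_1(a,b)=\begin{pmatrix}a&b\\0&a\end{pmatrix},\quad
\hat\beta_k=\frac{k^2-3+\sqrt{9k^4-14k^2+9}}4 .
\]
The letters $\lambda,\lambda'$ always denote real numbers greater than $1$.

\begin{theorem}[Zhou--Long]
For fixed $\omega$ and $e$, the values $\beta>0$ with $\nu_\omega>0$, each repeated $\nu_\omega$ times, form a sequence $\beta_1(\omega,e)\le\beta_2(\omega,e)\le\cdots\to\infty$. Put $g_0=0$ and
\[
g_n(e)=\beta_{2n}(1,e),\qquad l_n(e)=\beta_{2n-1}(-1,e),\qquad r_n(e)=\beta_{2n}(-1,e).
\]
The following hold for all $n\ge1$ and $0\le e<1$.
\begin{enumerate}
\item[(a)] At $\beta=0$ we have $M\sim I_2\diamond N_1(1,1)$, $(i_1,\nu_1)=(0,3)$, and $(i_\omega,\nu_\omega)=(2,0)$ for $\omega\ne1$.
\item[(b)] Each $i_\omega$ is nondecreasing in $\beta$ and tends to infinity. If $\beta\le n(n+2)(1-e)$, then $i_1\le4n+2$.
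\item[(c)] We have $\beta_{2n-1}(1,e)=g_n(e)$ and $g_{n-1}<l_n\le r_n<g_n$.
\item[(d)] On $[0,1)$ the function $g_n$ is real analytic, and $l_n,r_n$ are continuous and piecewise real analytic. Moreover
\[
g_n(0)=\hat\beta_{n+1},\qquad l_n(0)=r_n(0)=\hat\beta_{n+1/2},\qquad g_n'(0)=l_n'(0)=r_n'(0)=0 .
\]
\item[(e)] For $g_{n-1}<\beta\le g_n$ we have $i_1=2n+1$ and $M\sim N\diamond D(\lambda)$, where
\[
\begin{array}{l|c|c|c|l}
 &\nu_1&i_{-1}&\nu_{-1}&N\\ \hline
g_{n-1}<\beta<l_n&0&2n&0&R(\theta),\ 0<\theta<\pi\\
\beta=l_n=r_n&0&2n&2&-I_2\\
\beta=l_n<r_n&0&2n&1&N_1(-1,-1)\\
l_n<\beta<r_n&0&2n+1&0&D(-\lambda')\\
l_n<r_n=\beta&0&2n+1&1&N_1(-1,1)\\
r_n<\beta<g_n&0&2n+2&0&R(\theta),\ \pi<\theta<2\pi\\
\beta=g_n&2&2n+2&0&I_2
\end{array}
\]
\end{enumerate}
\end{theorem}

This contains all three main theorems of \cite{ZL}.
\begin{itemize}
\item In their Theorem 1.1, parts (i)--(v) are read from (a), (b), (d) and (e). Part (vi) is the bound in (b) under the stronger hypothesis $\beta<\frac{2}{3\sqrt2-1}(n^2-\frac e{1+e})(1-e)-1$. Part (vii) holds because $g_1$ has a positive minimum on each interval $[0,1-\epsilon]$.
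\item Their Theorem 1.3 consists of (c), (d) and the nullities in (e).
\item Their Theorem 1.5 consists of (a) and (e). It is stated for a weaker relation $\approx$: deformation in $\Sp(4)$ keeping the unit-circle eigenvalues and their geometric multiplicities fixed. Since $\Sp(4)$ is connected, $\sim$ implies $\approx$. Under $\approx$ one may take $\lambda=\lambda'=2$.
\end{itemize}

\paragraph{Previous proofs.}
The main difficulty is to show that the hyperbolic block $D(\lambda)$ survives for all $\beta>0$, including the values where $1$ is a multiplier.

Zhou and Long \cite{ZL} follow the index method of Hu, Long and Sun \cite{HLS}. A Fourier pairing due to Mart\'inez, Sam\`a and Sim\'o \cite{MSS} shows that $\nu_1$ is even, and hence that $i_1$ is odd. They then use normal forms in $\Sp(4)$, a decomposition of symplectic paths, the index parity of each normal form, splitting numbers, and the degeneracy curves for nonreal $\omega$. The case $\beta=0$ is quoted from \cite{HS,HLS}.

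Hu and Wu \cite[Theorem A]{HW} recently gave a different proof of the persistence of the hyperbolic block, valid for a much larger class of central configurations. They split the periodic problem into positive and negative frequencies and show that the conserved Hermitian form is definite on the solutions in each half. They then determine a sign of the characteristic polynomial by means of a M\"obius change of angle, a Schur reduction and a Hill formula with Fredholm determinants.

Two related results are not needed here. Hu, Wu and Zhu \cite{HWZ}, building on \cite{ZL}, proved the further inequality $l_n<r_n$ for $e>0$; there is another proof in \cite{HW}. Wang and Zhou \cite{WZ} split \eqref{eq} into two planar systems by Tschauner's explicit solution of a matrix Riccati equation.

\paragraph{What is new.}
The contribution is the proof, which makes two changes.
\begin{enumerate}
\item The parity and determinant arguments are replaced by a short induction (Lemma~\ref{key}, Step 2). It shows that a periodic solution with only positive frequencies is determined by one scalar Fourier coefficient.
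\item The splitting-number calculations are replaced by the continuity of one quadratic form on a plane. Its signature gives the first six rows of the table at once.
\end{enumerate}
We keep three known ideas and prove them again: the identity \eqref{pencil} from \cite{ZL}, the decoupling of frequencies from \cite{MSS}, and the definiteness on positive frequencies, which appears in \cite{HW}.

\paragraph{Quoted results.}
Besides basic spectral theory, we use two textbook theorems.

\emph{The Morse index theorem} \cite[p.~172]{Long}. The numbers $i_\omega$ and $\nu_\omega$ are the negative index and the nullity of the action form of \eqref{eq},
\[
Q=\int_0^{2\pi}\bigl(|\nabla z|^2-|z|^2+\rho^{-1}\langle Kz,z\rangle\bigr)\,dt,
\]
on $H_\omega=\{z\in H^1([0,2\pi],\C^2):z(2\pi)=\omega z(0)\}$. Here $\langle z,w\rangle=z\cdot\bar w$. We use nothing else about $i_\omega$, so the reader may take this as its definition.

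\emph{Rellich's theorem} \cite[Ch.~VII, \S3]{Kato}. In a real analytic one-parameter family of bounded self-adjoint operators, an isolated eigenvalue of finite multiplicity $m$ continues locally as $m$ real analytic eigenvalues with analytic orthonormal eigenvectors. These account for all the nearby spectrum. This theorem is used only for (d).

\section{An eigenvalue problem for $\beta$}

In this section we allow $\beta>-1$ and $|e|<1$. Put $z=\rho q$ and $G=\diag(-2,1)$, so that $K=I-(1+\beta)G$. Integration by parts gives
\[
\int_0^{2\pi}|\nabla z|^2dt=\int_0^{2\pi}\bigl(\rho^2|\nabla q|^2-\rho\rho''|q|^2\bigr)dt .
\]
Since $\rho''+\rho=1$, it follows that
\begin{equation}\label{pencil}
Q=P-(1+\beta)W,\qquad
P(q)=\int_0^{2\pi}\rho^2|\nabla q|^2dt,\qquad
W(q)=\int_0^{2\pi}\rho\,\langle Gq,q\rangle\,dt .
\end{equation}

\begin{lemma}\label{count}
The values $\beta>-1$ with $\nu_\omega>0$, each repeated $\nu_\omega$ times, form a sequence $b_1(\omega,e)\le b_2(\omega,e)\le\cdots\to\infty$. Each $b_j$ is continuous in $e$, and
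\begin{equation}\label{index}
i_\omega=\#\{j:b_j(\omega,e)<\beta\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nabla q|=|(R(t)q)'|$. So $\ker P$ is zero if $\omega\neq1$, and consists of the functions $R(-t)a$, $a\in\C^2$, if $\omega=1$. On these functions $W=-\pi|a|^2$, because $R(t)GR(-t)$ equals $-\frac12I$ plus terms of frequency $\pm2$.

Write $q=q^0+q^1$ with $q^0\in\ker P$ and $q^1\perp\ker P$. The Poincar\'e and Cauchy inequalities give, in the $H^1$ norm,
\[
P(q)\ge c\|q^1\|^2,\qquad -W(q)\ge c\|q^0\|^2-C\|q^1\|^2 ,
\]
with $c,C>0$ locally uniform in $e$. Hence $S=P-\varepsilon W$ is coercive for all small $\varepsilon>0$. In particular $Q$ is positive definite for $-1<\beta\le\varepsilon-1$.

Regard the forms as bounded operators on $H_\omega$. Then
\[
Q=S^{1/2}\bigl(I-(1+\beta-\varepsilon)T\bigr)S^{1/2},\qquad T=S^{-1/2}WS^{-1/2}.
\]
The operator $T$ is compact, self-adjoint and real analytic in $e$. It has infinitely many positive eigenvalues $\sigma_1\ge\sigma_2\ge\cdots\to0$, since $W$ is positive definite on functions with zero first component. They are continuous in $e$ by the min--max principle. Take $b_j=\varepsilon-1+1/\sigma_j$.
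\end{proof}

\begin{proof}[Proof of the opening assertion of the theorem and of (b)]
Only the upper bound remains. For periodic $z$, put $w=R(t)z$. Since $K\ge-\beta I$ and $\beta\ge0$,
\[
Q\ge\int_0^{2\pi}\Bigl(|w'|^2-\Bigl(1+\frac{\beta}{1-e}\Bigr)|w|^2\Bigr)dt .
\]
If $\beta\le n(n+2)(1-e)$, this is nonnegative whenever $w$ has only frequencies $|k|\ge n+1$. Such $w$ form a subspace of codimension $4n+2$.
\end{proof}

\section{Fourier series and the edges $e=0$ and $\beta=0$}

For Fourier coefficients we use the unitary coordinates $u=(x+iy)/\sqrt2$, $v=(x-iy)/\sqrt2$ on $\C^2$. Real parts, imaginary parts and conjugates of solutions still refer to $(x,y)$. In the new coordinates
\[
J=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
K=\frac12\begin{pmatrix}\beta+3&3\beta+3\\3\beta+3&\beta+3\end{pmatrix}.
\]
Note that all entries of $K$ are now positive.

Let $z=\rho q$ be smooth with $z(t+2\pi)=\omega z(t)$. Expand
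\[
q=\sum_k q_k\,\ex^{ik(t-\pi)},\qquad q_k=(u_k,v_k),
\]
over the real $k$ with $\ex^{2\pi ik}=\omega$. Since $\rho=1-e\cos(t-\pi)$, equation \eqref{eq} is equivalent to
\begin{equation}\label{rec}
A_k\Bigl(\frac e2(q_{k-1}+q_{k+1})-q_k\Bigr)=Kq_k,\qquad
A_k=\begin{pmatrix}k(k+2)&0\\0&k(k-2)\end{pmatrix}.
\end{equation}
For a solution, the constant $\Omega(\im z,\re z)$ equals $\im\langle\nabla z,z\rangle=\rho^2\im\langle\nabla q,q\rangle$. Divide by $\rho^2$, integrate, and use Parseval's identity:
\begin{equation}\label{area}
\Omega(\im z,\re z)\int_0^{2\pi}\frac{dt}{\rho^2}
=2\pi\sum_k\bigl((k+1)|u_k|^2+(k-1)|v_k|^2\bigr).
\end{equation}
We also need the determinant
\[
\chi(k,\beta)=\det(A_k+K)=k^4+(\beta-1)k^2-\beta(2\beta+3).
\]
For real $k$, its only root $\beta>-1$ is $\hat\beta_k$. Indeed $\chi(k,-1)=(k^2-1)^2$, and $\chi(\pm1,\beta)=-2\beta(\beta+1)$. This root is zero for $k=0,\pm1$. It is negative for $0<|k|<1$, where $\chi(k,0)<0$. By its formula, it increases strictly from $0$ to $\infty$ for $k\ge1$.

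\begin{lemma}\label{circ}
The $b_j(\omega,0)$ are the numbers $\hat\beta_k$, one for each real $k$ with $\ex^{2\pi ik}=\omega$. If $e=0$ and $\beta=\hat\beta_k$ with $k>1$, then $M\sim R(2\pi k)\diamond D(\lambda)$.
\end{lemma}

\begin{proof}
For $e=0$, \eqref{rec} reads $(A_k+K)q_k=0$, and $A_k+K$ is not the zero matrix. This proves the first claim.

For the second, take a solution $z=\ex^{ikt}a\ne0$. By \eqref{area}, $\Omega(\im z,\re z)>0$. So $(\im z,\re z)$ is a positively oriented basis of a symplectic plane, on which $M$ acts as $R(2\pi k)$. Since $\chi(0,\beta)<0$, the polynomial $\chi(\cdot,\beta)$ also has roots $\pm is$ with $s>0$. These give the multipliers $\ex^{\pm2\pi s}$ on the $\Omega$-orthogonal plane.
\end{proof}

\begin{proof}[Proof of (a)]
For $\beta=0$, \eqref{eq} is the linearized Kepler problem, whose solutions are classical (see \cite{YA}). In the coordinates $(x,y)$, three independent periodic solutions are
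\[
z_1=(0,1),\qquad z_2=(\rho\sin t,\,(1+\rho)\cos t),\qquad z_3=(\rho\cos t,\,-(1+\rho)\sin t).
\]
Put $w=-z_1-ez_2=(\rho\rho',-\rho^2)$. Using $\nabla w=(\rho'/\rho)w+(\rho,0)$, one checks that
\[
z_4=(2,0)+3w(t)\int_0^t\rho(s)^{-2}ds
\]
is a fourth solution. Evaluation at $t=0$ gives $\Omega(w,z_4)=1-e^2>0$. Also $Mw=w$ and $Mz_4=z_4+cw$ with $c>0$. So $M$ is conjugate to $N_1(1,1)$ on the plane spanned by $w$ and $z_4$. As $\nu_1\ge3$, it is the identity on the $\Omega$-orthogonal plane. This gives the normal form and all the nullities.

As functions of $e$, the count $\#\{j:b_j<0\}$ is lower semicontinuous and $\#\{j:b_j\le0\}$ is upper semicontinuous. Their difference $\nu_\omega$ is constant, so both are constant. At $e=0$, the first counts the $k$ with $\ex^{2\pi ik}=\omega$ and $0<|k|<1$. There are none if $\omega=1$, and two otherwise.
\end{proof}

By (a), we have $\beta_j(1,e)=b_{j+3}(1,e)$ and $\beta_j(-1,e)=b_{j+2}(-1,e)$. Hence $g_n,l_n,r_n$ are continuous. Lemma~\ref{circ} gives
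\begin{equation}\label{start}
g_{n-1}(0)=\hat\beta_n\ <\ l_n(0)=r_n(0)=\hat\beta_{n+1/2}\ <\ g_n(0)=\hat\beta_{n+1}.
\end{equation}

\section{The multiplier $1$}

\begin{lemma}\label{key}
Let $\beta>0$ and $0\le e<1$. If $\nu_1>0$, then $M\sim I_2\diamond B$ with $\tr B\ne2$. In particular $\nu_1=2$.
\end{lemma}

\begin{proof}
Lemma~\ref{circ} covers $e=0$, so let $e>0$. Consider \eqref{rec} with $k\in\mathbb Z$.

\emph{Step 1: positive and negative frequencies decouple.}
Since $A_0=0$ and $K$ is invertible, the equation for $k=0$ says exactly that $q_0=0$. The equations for $k>0$ and for $k<0$ are then independent. So the space of complex periodic solutions is $E\oplus\bar E$, where $E$ consists of those with $q_k=0$ for all $k\le0$.

\emph{Step 2: a solution in $E$ with $u_2=0$ is zero.}
The second row of $A_2=\diag(8,0)$ vanishes, so the second entry of $Kq_2$ is zero. Together with $u_2=0$, this gives $q_2=0$. The equation for $k=1$ becomes $(A_1+K)q_1=0$. As $\chi(1,\beta)\neq0$, we get $q_1=0$. The first row of the equation for $k=2$ now gives $u_3=0$.

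Multiply the solution by a nonzero complex number so that $v_3\ge0$. Then $0=q_2\le q_3$, where inequalities are entrywise. For $k\ge3$ the matrix $A_k^{-1}K$ has positive entries. Thus $0\le q_{k-1}\le q_k$ implies
\[
q_{k+1}=\frac2e\bigl(q_k+A_k^{-1}Kq_k\bigr)-q_{k-1}\ \ge\ 2q_k-q_{k-1}\ \ge\ q_k .
\]
The sequence $q_k$ is therefore nonnegative and nondecreasing. Fourier coefficients tend to zero, so it vanishes.

\emph{Step 3: the fixed space is a symplectic plane.}
By Steps 1 and 2, $E$ is spanned by one solution $z$, which has $u_2\ne0$. The real fixed space of $M$ is spanned by $\re z$ and $\im z$. Every term on the right of \eqref{area} is nonnegative, and the term $k=2$ is positive. So this plane is symplectic. Its $\Omega$-orthogonal complement is invariant and contains no nonzero fixed vector. The restriction $B$ of $M$ to that complement satisfies $2-\tr B=\det(B-I)\ne0$.
\end{proof}

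\section{Continuation from the circular case}

\begin{proof}[Proof of (c)]
By Lemma~\ref{key}, each value in the sequence $\beta_j(1,e)$ occurs exactly twice. So $\beta_{2n-1}(1,e)=g_n(e)$.

Along the graph of $g_n$, $n\geq1$, the continuous function $\tr B=\tr M-2$ never equals $2$. It exceeds $2$ at $e=0$ by Lemma~\ref{circ}, hence for all $e$. Therefore
\begin{equation}\label{wall}
M\sim I_2\diamond D(\lambda)\qquad\text{when }\beta=g_n(e),\ n\ge1 .
\end{equation}
By \eqref{wall} and (a), $-1$ is not a multiplier on any of the graphs of $g_0,g_1,\dots$. So the graphs of $l_n$ and $r_n$ never meet them, and the strict inequalities in \eqref{start} persist for all $e$.
\end{proof}

\begin{proof}[Proof of (e)]
For $\beta>0$, formula \eqref{index} and part (a) give
\[
i_1=3+\#\{j:\beta_j(1,e)<\beta\},\qquad i_{-1}=2+\#\{j:\beta_j(-1,e)<\beta\}.
\]
All the indices and nullities now follow from (c). The normal form in the last row is \eqref{wall}.

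Consider the connected strip $g_{n-1}(e)<\beta<g_n(e)$. There $\det(M-I)$ does not vanish. It is negative at $e=0$ by Lemma~\ref{circ}, hence throughout the strip. Since $M$ is symplectic,
\[
\det(M-\zeta I)=\zeta^2f(\zeta+\zeta^{-1})
\]
for a real monic quadratic $f$. As $f(2)<0$, its roots are real and satisfy $\tau<2<\tau'$.

The operator $M+M^{-1}$ is annihilated by $f$ and is symmetric with respect to $\Omega$. Its two eigenspaces are therefore $\Omega$-orthogonal symplectic planes. They are invariant under $M$ and depend continuously on $(\beta,e)$. Thus $M\sim N\diamond D(\lambda)$, where $N$ is the restriction to the $\tau$-eigenspace and $\tr N=\tau<2$.

On this plane consider the quadratic form $h(\xi)=\Omega(\xi,N\xi)$. In a symplectic basis it is $\det(\xi,N\xi)$. A matrix in $\mathrm{SL}_2(\R)$ with trace less than $2$ is conjugate to one of the following six types, listed with the signature of $h$:
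\[
\begin{array}{c|c|c|c|c|c}
R(\theta),\ 0<\theta<\pi&N_1(-1,-1)&-I_2&D(-\lambda')&N_1(-1,1)&R(\theta),\ \pi<\theta<2\pi\\ \hline
(+,+)&(+,0)&(0,0)&(+,-)&(0,-)&(-,-)
\end{array}
\]
So the signature of $h$ determines the type of $N$, and the nullity of $h$ is $\nu_{-1}$.

On each of the connected regions $g_{n-1}<\beta<l_n$ and $r_n<\beta<g_n$, the form $h$ is nondegenerate, so its signature is constant. At $e=0$ we have $N\sim R(2\pi k)$, with $n<k<n+\frac12$ in the first region and $n+\frac12<k<n+1$ in the second. The signatures are therefore $(+,+)$ and $(-,-)$.

Now fix $e$. If $l_n=r_n$, then $h=0$ at that point. If $l_n<r_n$, then $h$ has rank one at both points. By continuity from the two regions, its signature is $(+,0)$ at $l_n$ and $(0,-)$ at $r_n$. Between these points $h$ is nondegenerate, so its signature is constant. It takes a positive value near $l_n$ and a negative value near $r_n$, so the signature is $(+,-)$.
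\end{proof}

\begin{proof}[Proof of (d)]
The values at $e=0$ are \eqref{start}. Apply Rellich's theorem to the operator $T$ of Lemma~\ref{count} near any $e_0\in[0,1)$. For $\omega=1$, part (c) shows that both analytic branches through $g_n(e_0)$ equal $g_n$. For $\omega=-1$, it shows that $l_n$ and $r_n$ are locally the minimum and maximum of two analytic functions. They are therefore piecewise analytic.

Let $b(e)$ be any of these analytic branches near $e=0$, and let $q^e\ne0$ be an analytic family in the kernel of $P-(1+b(e))W$. Differentiate $P(q^e)-(1+b(e))W(q^e)=0$ at $e=0$. The terms containing the derivative of $q^e$ vanish. Writing $q$ for $q^e$ at $e=0$, we get
\[
b'(0)\,W(q)=\int_0^{2\pi}\cos t\,\Bigl(2|\nabla q|^2-(1+b(0))\langle Gq,q\rangle\Bigr)dt .
\]
Here $b(0)=\hat\beta_k$ with $k\ge\frac32$, and $q$ has only the frequencies $\pm k$. The bracket has only the frequencies $0$ and $\pm2k$, so the integral is zero. Finally, $W(q)\neq0$ because $(1+b(0)-\varepsilon)W(q)=S(q)>0$. Hence $b'(0)=0$.
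\end{proof}

This completes the proof of the theorem.

\section*{Appendix: the equation and the mass parameter}

Let the positive masses satisfy $m_1+m_2+m_3=1$. Let $a_1<a_2<a_3$ be a collinear central configuration with centre of mass $0$, scaled so that $a_3-a_2=1$. In this appendix $x=a_2-a_1$. The operator
\[
(L\xi)_i=\sum_{j\ne i}m_j\frac{\xi_i-\xi_j}{|a_i-a_j|^3}
\]
is symmetric for the mass inner product and annihilates $(1,1,1)$. The central configuration equation is $La=\mu a$. Let $c$ be a third eigenvector, orthogonal to these two, and define $\beta$ by $Lc=(1+\beta)\mu c$.

The Euler solution is $X_i=a_i\,r\,(\cos t,\sin t)$. Here $r=p/\rho$ with $p>0$ constant, and the true anomaly $t$ satisfies $\dot t=\sqrt{\mu/p^3}\,\rho^2$. Newton's equations linearize to
\[
\ddot Y_i=-r^{-3}R(t)GR(-t)(LY)_i .
\]
The eigenvectors $(1,1,1)$ and $a$ give the translation and Kepler parts. The essential part is $Y_i=c_iR(t)q$, which gives $\nabla(\rho^2\nabla q)=-(1+\beta)\rho\,Gq$. For $z=\rho q$ we have $\rho(z''+2Jz')=\nabla(\rho^2\nabla q)+\rho q$, so this is \eqref{eq}.

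To compute $\beta$, put $U=x^{-3}$ and $V=(1+x)^{-3}$. The differences of the rows of $La=\mu a$ give
\begin{align*}
\mu&=m_2+m_3+m_1V-m_1x(U-V),\\
\mu&=(m_1+m_2)U+m_3V-m_3(1-V)/x,\\
\mu&=(1-m_2)V+m_2(1+x^{-2})/(1+x).
\end{align*}
Subtract the first two equations from
\[
(2+\beta)\mu=\tr L=m_2+m_3+(m_1+m_2)U+(m_1+m_3)V .
\]
This leaves $\beta\mu=m_1x(U-V)+m_3(1-V)/x$. Divide by the third equation, and multiply numerator and denominator by $x^2(1+x)^3$:
\[
\beta=\frac{m_1(3x^2+3x+1)+m_3x^2(x^2+3x+3)}{x^2+m_2[(x+1)^2(x^2+1)-x^2]} .
\]
This is the mass parameter (1.4) of \cite{ZL}.

\end{document}
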